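\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remarks}[theo]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dive}{div}

\title{Sharp Beckner inequalities for Cauchy distributions\\
through H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp Beckner inequalities of Bakry, Gentil and
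Scheffer for the generalized Cauchy distributions, in their whole range of
parameters. The curvature-dimension calculus and the stochastic calculus of the
original proof are replaced by H\"older's inequality, the rotation invariance of
the uniform measure on the sphere, and the second derivative test at a minimum.
The $\Phi$-entropy inequalities and the spherical form of the result follow as
well.
\end{abstract}

\section{Introduction}

The standard Gaussian measure $\gamma$ on $\R^d$ satisfies Beckner's
inequalities~\cite{Bec89}: for $p\in(1,2]$ and smooth $f\geq0$,
\[
\frac{p}{p-1}\left[\int f^2d\gamma-\Big(\int f^{2/p}d\gamma\Big)^p\right]
\leq 2\int|\nabla f|^2d\gamma .
\]
They can be proved without any $\Gamma_2$ computation. The heat semigroup
$P_t$ commutes with the gradient, so H\"older's inequality gives, for $g>0$,
\[
(P_tg)^{p-2}|\nabla P_tg|^2\leq P_t\big(g^{p-2}|\nabla g|^2\big),
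\]
and this bound is then integrated along the flow. Arguments of this type, in
semigroup or martingale form, may be found in~\cite{CHL97,BGL14,GH15,Har26}.

Consider now the generalized Cauchy distributions
\[
d\nu_b(y)=\frac{dy}{Z_b\,(1+|y|^2)^{b}},\qquad b>d/2,
\]
where $Z_b$ is such that $\nu_b(\R^d)=1$. Bakry, Gentil and
Scheffer~\cite{BGS20} proved that, for $b\geq d+1$ and $1+\frac1{b-d}\leq p\leq2$,
\begin{equation}\label{eq-main}
\frac{p}{p-1}\left[\int f^2d\nu_b-\Big(\int f^{2/p}d\nu_b\Big)^p\right]
\leq\frac1{b-1}\int|\nabla f|^2(1+|y|^2)\,d\nu_b ,
\end{equation}
and that the constant is optimal. The case $p=2$ is a weighted Poincar\'e
inequality with several proofs, see~\cite{BBD07,Ngu14,Hug23}.
Nguyen~\cite{Ngu19} and Gentil and Zugmeyer~\cite{GZ21} obtained such
inequalities for more general measures by entropy flows, but for $b>d+1$ their
results do not reach the exponent $1+\frac1{b-d}$. To our knowledge,
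\cite{BGS20} contains the only earlier proof in the full range. That proof
builds on~\cite{Sch03} and uses the extension
\[
G(x,t)=\int g(x+ty)\,d\nu_b(y)
\]
of $g=f^{2/p}$ to the upper half-space. Its core is a sub-harmonicity theorem
under a curvature-dimension condition with negative dimension, which comes from
Bochner's formula and a series of minimizations over the Hessian and the gradient
of $G$. The inequality then follows from two applications of Dynkin's formula
and from the law of the hitting time of a Bessel process.

The aim of this note is to show that the elementary Gaussian argument is enough
for~\eqref{eq-main}. We keep the extension $G$ from~\cite{BGS20}, but use none
of the results of that paper. The derivative of $G$ along a unit vector
$(a,c)\in\R^d\times\R$ is the average of $(a+cy)\cdot\nabla g(x+ty)$. Compared
with the Gaussian case, H\"older's inequality therefore produces one more
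factor, the norm of $y\mapsto a+cy$ in $L^{2/(p-1)}(\nu_b)$. Our observation is
that this norm equals $1$ at $p=1+\frac1{b-d}$, in every direction $(a,c)$.
This gives the gradient bound at once, and shows where the range of $p$ comes
from. The bound says exactly that the deficit in~\eqref{eq-main}, as a function
of a translation $x$ and a dilation $t$, is super-harmonic, and the minimum
principle ends the proof. The idea of applying the maximum principle to a
deficit is known in the Gaussian setting, see for instance~\cite{IV18}.
Our argument relies on the Euclidean structure, so it does not give the
extension to other $CD(0,d)$ operators mentioned in~\cite[Sec.~4.2]{BGS20}.

Section~\ref{sec-moments} computes the norm above. Section~\ref{sec-op}
introduces the extension operators and proves the gradient bound. The proof
of~\eqref{eq-main} is completed in Section~\ref{sec-beckner}. The remaining
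parts, Sections~\ref{sec-phi} and~\ref{sec-sphere}, recover the $\Phi$-entropy
and spherical versions.

\bigskip
\noindent{\bf Notations:} Throughout, $d\geq1$ and $b\geq d+1$ are fixed, and
\[
k=b-d\geq1,\qquad m=2b-d\geq d+2,\qquad \vp(y)=1+|y|^2,\qquad
\cE(f)=\int|\nabla f|^2\vp\,d\nu_b .
\]
The uniform probability measure on the unit sphere $\bbS^d\subset\R^{d+1}$ is
$\mu_\bbS$. Gradients of locally Lipschitz functions are taken almost everywhere.

\section{Moments of the Cauchy type distributions}\label{sec-moments}

The inverse stereographic projection
\[
\sigma(y)=\frac{(2y,\,1-|y|^2)}{1+|y|^2}\in\bbS^d
\]
is conformal with factor $2/\vp$. Its Jacobian is thus $(2/\vp)^d$, and it sends
$\nu_d$ to $\mu_\bbS$ (see~\cite[Sec.~4.4]{LL01}). The next identity is
classical: it is the computation behind the extremal functions of the
Hardy-Littlewood-Sobolev inequality~\cite{Lie83} and of its reversed
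form~\cite{DZ15}.

\begin{lemma}[A moment independent of the direction]\label{lem-moment}
If $(a,c)\in\R^d\times\R$ and $|a|^2+c^2=1$, then
\[
\int|a+cy|^{2k}\,d\nu_b(y)=1 .
\]
\end{lemma}

\begin{proof}
The vector $\omega=(2ca,\,|a|^2-c^2)$ belongs to $\bbS^d$, and expanding the
square gives $|a+cy|^2/\vp(y)=\frac12(1+\omega\cdot\sigma(y))$. Since $b=d+k$,
\[
\int|a+cy|^{2k}\,d\nu_b(y)
=\frac{Z_d}{Z_b}\int_{\bbS^d}\Big(\frac{1+\omega\cdot\xi}{2}\Big)^kd\mu_\bbS(\xi).
\]
By rotation invariance the right-hand side does not depend on $\omega$. For
$c=0$, the left-hand side is $1$.
\end{proof}

Second moments are finite because $b-1>d/2$. Integrating
$\partial_1(y_1\vp^{1-b})$ over $\R^d$ gives the first of the following
identities, and summing over the coordinates gives the second:
\begin{equation}\label{eq-second}
2(b-1)\int y_1^2\,d\nu_b=\int\vp\,d\nu_b,\qquad
\int\vp\,d\nu_b=\frac{2(b-1)}{m-2}.
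\end{equation}

\section{The operators $Q$ and $R$}\label{sec-op}

On the half-space $H=\R^d\times(0,\infty)$, with coordinates $(x,t)$, set
\[
L=\Delta_x+\partial_t^2+\frac{1-m}{t}\,\partial_t,\qquad
\Gamma^L(F)=|\nabla_xF|^2+(\partial_tF)^2 .
\]

\begin{definition}[The operators $Q$ and $R$]
For a bounded measurable function $u$ on $\R^d$ and $(x,t)\in\overline H$,
\[
Qu(x,t)=\int u(x+ty)\,d\nu_b(y),\qquad
Ru(x,t)=t^2\int u(x+ty)\,\vp(y)\,d\nu_b(y).
\]
\end{definition}

Note that $|Ru|\leq Ct^2$, and that $Qu$ is continuous on $\overline H$, with
boundary value $u$, when $u$ is continuous. The operator $Q$ is the $Q_t^{(m)}$
of~\cite{BGS20}. The substitution in the next proof is the standard one from
axially symmetric potential theory~\cite{Wei53}.

\begin{proposition}[Equations for $Qu$ and $Ru$]\label{prop-pde}
The functions $Qu$ and $Ru$ are smooth on $H$, and
\[
L(Qu)=0,\qquad L(Ru)=-4(b-1)\,Qu .
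\]
\end{proposition}

\begin{proof}
Let $q=t^2+|x|^2$ and $K_s=t^mq^{-s}$. The change of variables $z=x+ty$ shows
that $Z_b\,Qu$ and $Z_b\,Ru$ are the convolutions in $x$ of $u$ with $K_b$ and
$K_{b-1}$. For $s\geq b-1$, every derivative of $K_s(x-z,t)$ is bounded, locally
uniformly in $(x,t)\in H$, by a multiple of the integrable function
$\vp(z)^{-s}$. We may thus differentiate under the integral. Now
\[
L(t^mF)=t^m\widetilde LF,\qquad\text{where }\
\widetilde L=\Delta_x+\partial_t^2+\frac{1+m}{t}\,\partial_t .
\]
Since $\widetilde Lq=4(b+1)$ and $\Gamma^L(q)=4q$, the chain rule gives
$LK_s=4s(s-b)K_{s+1}$. Take $s=b$ and $s=b-1$.
\end{proof}

\begin{lemma}[Minimum principle]\label{lem-min}
Let $D$ be continuous and bounded below on $\overline H$, and of class $C^2$ on
$H$. If $LD\leq0$ on $H$ and $D(\cdot,0)=0$, then $D\geq0$.
\end{lemma}

\begin{proof}
The function $B=|x|^2+2t^2$ satisfies $LB=2d+8-4m\leq-2d$. For $\eps>0$,
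$D+\eps B$ tends to $+\infty$ at infinity, so it has a minimum on $\overline H$.
At an interior minimum we would have $L(D+\eps B)\geq0$, which is false. The
minimum is therefore attained at $t=0$ and is nonnegative. Let $\eps\to0$.
\end{proof}

The following bound is the main step. It takes the place of the sub-harmonicity
theorem of~\cite{BGS20}. We call \emph{test function} a positive Lipschitz
function on $\R^d$ which is constant outside a compact set.

\begin{proposition}[Gradient bound]\label{prop-grad}
Let $p\in[1+\frac1k,2]$, let $g$ be a test function and $G=Qg$. Then, on $H$,
\[
G^{p-2}\,\Gamma^L(G)\leq Q\big(g^{p-2}|\nabla g|^2\big).
\]
\end{proposition}

\begin{proof}
Put $h=g^{p-2}|\nabla g|^2$, so that $|\nabla g|=h^{1/2}g^{(2-p)/2}$. For a unit
vector $(a,c)\in\R^d\times\R$, differentiate the definition of $Qg$ and apply
H\"older's inequality with exponents $2$, $\frac2{2-p}$ and $\frac2{p-1}$:
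\begin{align*}
a\cdot\nabla_xG+c\,\partial_tG
&=\int(a+cy)\cdot\nabla g(x+ty)\,d\nu_b(y)\\
&\leq(Qh)^{1/2}\;G^{(2-p)/2}\;\|a+cy\|_{L^{2/(p-1)}(\nu_b)} .
\end{align*}
(The middle factor is absent when $p=2$.) As $\frac2{p-1}\leq2k$, the last norm
is at most $1$ by Lemma~\ref{lem-moment}. The supremum of the left-hand side
over $(a,c)$ is $\Gamma^L(G)^{1/2}$.
\end{proof}

\section{Beckner and $\Phi$-entropy inequalities for the Cauchy type distributions}

\subsection{Beckner inequalities}\label{sec-beckner}

Let $p\in[1+\frac1k,2]$ and let $f$ be a test function. Set $g=f^{2/p}$, $G=Qg$
and $h=g^{p-2}|\nabla g|^2=\frac4{p^2}|\nabla f|^2$, and consider the deficit
\begin{equation}\label{eq-deficit}
D=G^p-Q(g^p)+\frac{p(p-1)}{4(b-1)}\,Rh .
\end{equation}
It is continuous and bounded below on $\overline H$, and it vanishes at $t=0$.
By Propositions~\ref{prop-pde} and~\ref{prop-grad},
\[
LD=p(p-1)\big[G^{p-2}\,\Gamma^L(G)-Qh\big]\leq0 .
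\]
Lemma~\ref{lem-min} gives $D\geq0$. At the point $(x,t)=(0,1)$ this reads
\[
\int f^2d\nu_b-\Big(\int f^{2/p}d\nu_b\Big)^p\leq\frac{p-1}{p(b-1)}\,\cE(f),
\]
which is~\eqref{eq-main}. Only routine steps remain to reach the full statement.

\begin{theo}[Beckner inequalities for the Cauchy distributions, \cite{BGS20}]
\label{thm-main}
Let $d\geq1$, $b\geq d+1$ and $p\in[1+\frac1{b-d},2]$. Every locally Lipschitz
function $f\geq0$ with $\cE(f)<\infty$ belongs to $L^2(\nu_b)$ and satisfies
\[
\frac{p}{p-1}\left[\int f^2d\nu_b-\Big(\int f^{2/p}d\nu_b\Big)^p\right]
\leq\frac1{b-1}\int|\nabla f|^2(1+|y|^2)\,d\nu_b .
\]
For each such $p$ the constant $\frac1{b-1}$ is optimal, even among smooth
functions.
\end{theo}

\begin{proof}
\emph{Approximation.} For $r\geq1$ let $\chi_r(y)=\min(1,(2-|y|/r)_+)$. Then
$\vp|\nabla\chi_r|^2\leq5$, and $\chi_r=1$ on the ball of radius $r$. If $f$ is
bounded, then $\chi_rf+1/r$ is a test function, and the inequality for $f$
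follows by dominated convergence as $r\to\infty$. In general, let
$f_n=\min(f,n)$, so that $\cE(f_n)\leq\cE(f)$. The case $p=2$ gives
\[
\iint\big(f_n(y)-f_n(z)\big)^2d\nu_b(y)\,d\nu_b(z)\leq\frac{\cE(f)}{b-1}.
\]
By Fatou's lemma $f-f(z)\in L^2(\nu_b)$ for some $z$, so $f\in L^2(\nu_b)$.
Monotone convergence then carries the inequality from $f_n$ to $f$.

\emph{Optimality} is the usual linearization. Suppose that the inequality holds
with a constant $C$. For $f=1+\eps u$ with $u$ smooth and bounded, its left-hand
side is $2\eps^2\Var_{\nu_b}(u)+o(\eps^2)$, so $2\Var_{\nu_b}(u)\leq C\,\cE(u)$.
Taking $u=n\sin(y_1/n)$ and letting $n\to\infty$ yields
$2\int y_1^2d\nu_b\leq C\int\vp\,d\nu_b$. By~\eqref{eq-second},
$C\geq\frac1{b-1}$.
\end{proof}

\begin{remarks}~
\begin{itemize}
\item For $p=2$ the inequality is unchanged by adding a constant to $f$, so by
truncation it holds for functions of any sign.

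\item By~\eqref{eq-second}, $\vp\,d\nu_b=\frac{2(b-1)}{m-2}\,d\nu_{b-1}$.
Applying the theorem to $f(x+t\,\cdot)$ thus gives the local form stated
in~\cite{BGS20}, in the notation used there:
\[
\frac p{p-1}\Big(Q_t^{(m)}(f^2)-Q_t^{(m)}(f^{2/p})^p\Big)
\leq\frac{2t^2}{m-2}\,Q_t^{(m-2)}(|\nabla f|^2).
\]

\item The existence of nonconstant extremal functions is raised as a question
in~\cite[Sec.~4.1]{BGS20}. The equality case of H\"older's inequality points to
some: \emph{if $d\geq3$ and $p=1+\frac1k$, then $f(y)=|y-z|^{k+1}$ is extremal
for every $z\in\R^d$.} Indeed, let $g=f^{2/p}=|y-z|^{2k}$. From
$2y\cdot(y-z)=|y-z|^2+\vp(y)-\vp(z)$ we get
\[
\dive\big((y-z)\,g\,\vp^{1-b}\big)
=\vp^{-b}\big[(k+1)\,g\,\vp-(b-1)\big(f^2-\vp(z)\,g\big)\big].
\]
All terms are integrable and the flux through the sphere of radius $r$ is
$O(r^{2-d})$, so the right-hand side has integral zero. Lemma~\ref{lem-moment}
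gives $\int g\,d\nu_b=\vp(z)^k$, whence $\vp(z)\int g\,d\nu_b=(\int g\,d\nu_b)^p$.
Since $|\nabla f|^2=(k+1)^2g$ and $\frac p{p-1}=k+1$, there is equality
in~\eqref{eq-main}. These functions also correspond to rotations of the extremal
function on the sphere found in~\cite{BGS20}.
\end{itemize}
\end{remarks}

\subsection{$\Phi$-entropy inequalities}\label{sec-phi}

Write $\Ent^\Phi_{\nu_b}(g)=\int\Phi(g)\,d\nu_b-\Phi(\int g\,d\nu_b)$. The
concavity assumption below is the $(d-m+2)$-admissibility of~\cite{BGS20}. Here
it appears as the condition that H\"older's inequality calls for.

\begin{theo}[$\Phi$-entropy inequalities, \cite{BGS20}]\label{thm-phi}
Let $b>d+1$, and let $\Phi$ be of class $C^2$ on an interval $I$, with
$\Phi''>0$ and $(\Phi'')^{-k/(k-1)}$ concave. For every locally Lipschitz
function $g:\R^d\to I$ in $L^1(\nu_b)$,
\[
\Ent^\Phi_{\nu_b}(g)\leq\frac1{4(b-1)}\int\Phi''(g)|\nabla g|^2(1+|y|^2)\,d\nu_b ,
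\]
and the constant is optimal.
\end{theo}

\begin{proof}
Assume first that $g$ is constant outside a compact set, and put $G=Qg$ and
$h=\Phi''(g)|\nabla g|^2$. In the proof of Proposition~\ref{prop-grad}, use the
exponents $2$, $\frac{2k}{k-1}$ and $2k$. Lemma~\ref{lem-moment} and then
Jensen's inequality give
\[
\Gamma^L(G)\leq Qh\cdot\Big[Q\big(\Phi''(g)^{-k/(k-1)}\big)\Big]^{(k-1)/k}
\leq\frac{Qh}{\Phi''(G)} .
\]
Hence $D=\Phi(G)-Q(\Phi(g))+\frac1{4(b-1)}Rh$ satisfies $LD\leq0$, and
Lemma~\ref{lem-min} gives $D(0,1)\geq0$, which is the claim.

For general $g$ we may suppose the right-hand side finite. If $g$ takes its
values in a compact interval $J\subset I$, then $\Phi''$ lies between two
positive constants on $J$. Dominated convergence applies to $s_0+\chi_r(g-s_0)$,
where $s_0\in J$. Otherwise, project the values of $g$ onto compact intervals
increasing to $I$. This does not increase the right-hand side, and the means
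converge. Subtracting an affine function, we may assume $\Phi\geq0$ and conclude
by Fatou's lemma.

Optimality follows from the same linearization as before, around an interior
point of $I$.
\end{proof}

\section{The inequality on the sphere}\label{sec-sphere}

For completeness we carry Theorem~\ref{thm-main} over to the sphere, by the
change of function of~\cite[Sec.~5]{BGS20}. Let $d\geq2$ and $p=1+\frac1k$.
Functions on $\bbS^d$ are read on $\R^d$ through $\sigma$, so that $\mu_\bbS=\nu_d$
and the squared spherical gradient is $\Gamma_\bbS(h)=\frac14\vp^2|\nabla h|^2$.

Let $h\geq0$ be Lipschitz with compact support in $\R^d$. Set $w=\vp^{(k+1)/2}$,
$f=wh$ and $\kappa=Z_d/Z_b$. Then
\[
\int f^2d\nu_b=\kappa\int h^2\vp\,d\mu_\bbS,\qquad
\int f^{2/p}d\nu_b=\kappa\int h^{2/p}d\mu_\bbS .
\]
Moreover $|\nabla f|^2=w^2|\nabla h|^2+\nabla(wh^2)\cdot\nabla w$, and
\[
-w\dive\big(\vp^{1-b}\nabla w\big)=(k+1)\,\vp^{-d}\big[(b-1)\vp-(b+d-1)\big].
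\]
An integration by parts therefore gives
\begin{equation}\label{eq-ground}
\frac{\cE(f)}{\kappa}=4\int\Gamma_\bbS(h)\,d\mu_\bbS
+(k+1)\int h^2\big[(b-1)\vp-(b+d-1)\big]d\mu_\bbS .
\end{equation}
When these three formulas are inserted in~\eqref{eq-main}, the terms in
$\int h^2\vp\,d\mu_\bbS$ cancel, and what is left is the following inequality.

\begin{theo}[Spherical form, \cite{BGS20}]
Let $d\geq2$, $b\geq d+1$ and $p=1+\frac1{b-d}$. For every Lipschitz function
$h\geq0$ on $\bbS^d$,
\[
\int h^2d\mu_\bbS\leq
\frac{(b-1)\,\kappa^{p-1}}{b+d-1}\Big(\int h^{2/p}d\mu_\bbS\Big)^p
+\frac{4}{(b-d+1)(b+d-1)}\int\Gamma_\bbS(h)\,d\mu_\bbS ,
\]
with equality for $h=\vp^{-(k+1)/2}$.
\end{theo}

\begin{proof}
To remove the condition on the support, multiply $h$ by
$\eta_n=\min\big(1,(2-\frac{\log|y|}{\log n})_+\big)$ and let $n\to\infty$.
This is legitimate because $\int\Gamma_\bbS(\eta_n)\,d\mu_\bbS=O(1/\log n)$ when
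$d\geq2$. For $h=1/w$, identity~\eqref{eq-ground} remains true, since the
boundary term on the sphere of radius $r$ is $O(r^{d-2b})$. In that case $f=1$,
for which~\eqref{eq-main} is an equality.
\end{proof}

\bigskip
\noindent{\bf Conclusion:} Both numbers in~\eqref{eq-main} have a one-line
explanation. The exponent $1+\frac1{b-d}$ corresponds to the moment of $|a+cy|$
that is independent of the direction $(a,c)$, and the constant $\frac1{b-1}$
comes from the identity $LK_{b-1}=-4(b-1)K_b$.

\begin{thebibliography}{BBD+07}

\bibitem[BBD+07]{BBD07}
A.~Blanchet, M.~Bonforte, J.~Dolbeault, G.~Grillo, and J.-L.~V\'azquez.
Hardy-Poincar\'e inequalities and applications to nonlinear diffusions.
\emph{C. R. Math. Acad. Sci. Paris}, 344(7):431--436, 2007.

\bibitem[Bec89]{Bec89}
W.~Beckner.
A generalized Poincar\'e inequality for Gaussian measures.
\emph{Proc. Amer. Math. Soc.}, 105(2):397--400, 1989.

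\bibitem[BGL14]{BGL14}
D.~Bakry, I.~Gentil, and M.~Ledoux.
\emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem[BGS20]{BGS20}
D.~Bakry, I.~Gentil, and G.~Scheffer.
Sharp Beckner-type inequalities for Cauchy and spherical distributions.
\emph{Studia Math.}, 251:219--245, 2020. arXiv:1804.03374.

\bibitem[CHL97]{CHL97}
M.~Capitaine, E.~P.~Hsu, and M.~Ledoux.
Martingale representation and a simple proof of logarithmic Sobolev
inequalities on path spaces.
\emph{Electron. Commun. Probab.}, 2:71--81, 1997.

\bibitem[DZ15]{DZ15}
J.~Dou and M.~Zhu.
Reversed Hardy-Littlewood-Sobolev inequality.
\emph{Int. Math. Res. Not.}, 2015. arXiv:1309.1974.

\bibitem[GH15]{GH15}
E.~Gwynne and E.~P.~Hsu.
On Beckner's inequality for Gaussian measures.
\emph{Elem. Math.}, 70:33--38, 2015.

\bibitem[GZ21]{GZ21}
I.~Gentil and S.~Zugmeyer.
A family of Beckner inequalities under various curvature-dimension conditions.
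\emph{Bernoulli}, 27, 2021. arXiv:1903.00214.

\bibitem[Har26]{Har26}
Y.~Hariya.
Stochastic analysis of Beckner's and related functional inequalities.
arXiv:2604.12462, 2026.

\bibitem[Hug23]{Hug23}
B.~Huguet.
Poincar\'e inequalities and integrated curvature-dimension criterion for
generalised Cauchy and convex measures. arXiv:2302.02684, 2023.

\bibitem[IV18]{IV18}
P.~Ivanisvili and A.~Volberg.
Isoperimetric functional inequalities via the maximum principle: the exterior
differential systems approach.
In \emph{50 years with Hardy spaces}, Oper. Theory Adv. Appl. 261, pages
281--305. Birkh\"auser, 2018.

\bibitem[Lie83]{Lie83}
E.~H.~Lieb.
Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities.
\emph{Ann. of Math. (2)}, 118:349--374, 1983.

\bibitem[LL01]{LL01}
E.~H.~Lieb and M.~Loss.
\emph{Analysis}, second edition. American Mathematical Society, 2001.

\bibitem[Ngu14]{Ngu14}
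V.~H.~Nguyen.
Dimensional variance inequalities of Brascamp-Lieb type and a local approach to
dimensional Pr\'ekopa's theorem.
\emph{J. Funct. Anal.}, 266(2):931--955, 2014.

\bibitem[Ngu19]{Ngu19}
V.~H.~Nguyen.
$\Phi$-entropy inequalities and asymmetric covariance estimates for convex
measures. \emph{Bernoulli}, 25, 2019. arXiv:1810.07141.

\bibitem[Sch03]{Sch03}
G.~Scheffer.
Local Poincar\'e inequalities in non-negative curvature and finite dimension.
\emph{J. Funct. Anal.}, 198(1):197--228, 2003.

\bibitem[Wei53]{Wei53}
A.~Weinstein.
Generalized axially symmetric potential theory.
\emph{Bull. Amer. Math. Soc.}, 59:20--38, 1953.

\end{thebibliography}
\end{document}
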